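\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\AQ}{\mathbb A_{\Q}}
\newcommand{\Eb}{\overline E_\lambda}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Irreducibility and crystallinity in low weight]{A short proof of irreducibility and crystallinity for low weight Siegel modular forms}
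\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a genus $2$ Siegel cusp eigenform of weight $(k_1,k_2)$, with $k_1\ge k_2\ge 2$, whose transfer to $\GL_4$ is cuspidal. Weiss proved that its $\ell$-adic Galois representations are crystalline for a density one set of primes $\ell$, and that they are irreducible whenever they are de Rham and $\ell\ge5$. We give a simpler proof. Its two new steps are a parity argument for the pole of a Rankin--Selberg $L$-function and a computation on a maximal torus of the monodromy group. It uses neither base change nor automorphic induction.
\end{abstract}

\maketitle

\section{Introduction}

A cuspidal automorphic representation of $\GL_n$ is not an isobaric sum of smaller ones, and the Langlands philosophy predicts that its Galois representations do not decompose either. In dimension greater than two, most proofs of this prediction need the Galois representations to be de Rham with distinct Hodge--Tate weights. For Siegel modular forms of weight $(k,2)$, the weights are repeated, and the construction does not supply the de Rham property. Weiss \cite{Weiss} nevertheless obtained the following result, of which we give a simpler proof.

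\begin{theorem}\label{main}
Suppose that $\pi$ is a cuspidal automorphic representation of $\GSp_4(\AQ)$, that $\pi_\infty$ lies in the holomorphic discrete series or is a holomorphic limit of discrete series, and that $\pi$ has a cuspidal weak lift $\Pi$ to $\GL_4$. Write $E$ for the coefficient field of $\pi$ and
\[\rho_\lambda\colon\Gal(\overline\Q/\Q)\to\GSp_4(\Eb)\]
for the Galois representation of $\pi$ at a prime $\lambda\mid\ell$ of $E$.
\begin{enumerate}
\item When $\ell\ge5$ and $\rho_\lambda$ is de Rham at $\ell$, the representation $\rho_\lambda$ is irreducible.
\item There is a set of primes $\ell$ of Dirichlet density $1$ such that $\rho_\lambda$ is crystalline at $\ell$ for every $\lambda\mid\ell$.
\end{enumerate}
Consequently, for $\ell$ in a set of density $1$, every $\rho_\lambda$ with $\lambda\mid\ell$ is irreducible.
\end{theorem}

In cohomological weight, irreducibility for large $\ell$ is due to Ramakrishnan \cite{Ram}. More recent results in small dimension, such as those of Hui \cite{Hui} and Shavali \cite{Shavali}, also assume regularity. To reach low weight, Weiss combines Jorza's work on crystalline periods \cite{Jorza} with Pan's modularity theorem \cite{Pan}.

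We keep these two inputs, and simplify the argument that leads from them to Theorem~\ref{main}. In \cite{Weiss}, that argument uses solvable base change and automorphic induction, the Galois representations of cusp forms on $\GL_2$ over real and imaginary quadratic fields and their irreducibility, the structure theory of Lie irreducible representations, the list of semisimple subalgebras of $\mathfrak{sp}_4$, and Rajan's multiplicity one theorem for sets of positive density. None of these is needed here. We also never use that $\rho_\lambda$ is symplectic, only that it is self-dual up to twist. Our proof of (ii) includes the case where $\Pi$ is an automorphic induction, which \cite[\S5]{Weiss} treats in a remark. We do not consider the results of \cite{Weiss} on residual images.

\subsection{Methods}

We prove the two parts of Theorem~\ref{main} independently of each other.

For (i), the problem is to show that a reducible $\rho_\lambda$ is a sum of two representations to which Pan's theorem applies. Following Weiss, we use the Jacquet--Shalika bounds to see that the summands are two-dimensional and regular. They are then odd unless $\rho_\lambda\simeq\tau\oplus(\tau^\vee\otimes\mu)$, where $\mu$ is the similitude character. Weiss excludes this shape by comparing the exterior square and Rankin--Selberg $L$-functions over a cyclic extension of $\Q$. Since $\Pi$ need not stay cuspidal there, automorphic inductions require a different argument. We compare the same two $L$-functions over $\Q$, and observe that complex conjugation pairs off the factors of $L(\Pi\times\Pi^\vee,s)$. Its order at $s=1$ would thus be even, whereas it is $-1$.

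For (ii), we retain Weiss's idea of studying repeated Satake parameters through the monodromy group and the Chebotarev density theorem. However, we do not determine this group. We only ask when a whole connected component can consist of elements with a repeated eigenvalue. Looking at a maximal torus, in the manner of Serre and Larsen--Pink \cite{LP}, we find that $\rho_\lambda$ must then become, over some number field, a sum of characters or a sum $\sigma\oplus\sigma$. The first case is handled by Hecke characters. In the second, two distinct Satake parameters are enough to make $\sigma$ crystalline.

\subsection{The structure of this paper}

Sections~\ref{sec:aut} and~\ref{sec:gal} state the known facts about $\Pi$ and $\rho_\lambda$ from which we start. Section~\ref{sec:red} contains the parity argument, and Section~\ref{sec:cris} proves crystallinity. Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

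\section{Automorphic representations of \texorpdfstring{$\GSp_4$ and $\GL_4$}{GSp(4) and GL(4)}}\label{sec:aut}

From now on, $\pi$ and $\Pi$ are as in Theorem~\ref{main}. Let $(k_1,k_2)$, with $k_1\ge k_2\ge2$, be the weight of the Siegel modular forms in $\pi$, and put
\[w=k_1+k_2-3\ge1.\]
The limits of discrete series are those with $k_2=2$. We normalise $\pi$ so that its central character $\omega$ has finite order. Then $\pi$ and $\Pi$ are unitary and, as a Dirichlet character, $\omega$ satisfies $\omega(-1)=(-1)^{k_1+k_2}$.

Choose a finite set of primes $S$ such that, for $p\notin S$, the representations $\pi_p$ and $\Pi_p$ are unramified and have the same four Satake parameters. These have the form $a,\,b,\,\omega(p)/b,\,\omega(p)/a$. The symbol $L^*$ denotes an Euler product with a sufficiently large finite set of primes omitted.

\begin{theorem}\label{thm:aut}
The representation $\Pi$ has the following properties.
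\begin{enumerate}
\item For $p\notin S$, the Satake parameters $\alpha_i$ of $\Pi_p$ satisfy $p^{-1/2}<|\alpha_i|<p^{1/2}$, and the multisets $\{\overline\alpha_i\}$ and $\{\alpha_i^{-1}\}$ are equal.
\item The function $L^*(\Pi\times\Pi^\vee,s)$ has a simple pole at $s=1$.
\item For every Dirichlet character $\eta$, the function $L^*(\Pi,\wedge^2\otimes\eta,s)$ is meromorphic on $\C$.
\item No isobaric sum $\pi_1\boxplus\pi_2$ of cuspidal representations of $\GL_2(\AQ)$ has the same Satake parameters as $\Pi$ at almost all primes.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound in (i) is \cite[Cor.~2.5]{JS1}, and the symmetry holds because $\Pi_p$ is unitary. Parts (ii) and (iv) are \cite[Prop.~3.6 and Thm.~4.4]{JS2}. Part (iii) follows, for instance, from \cite[Thm.~A]{Kim}.
\end{proof}

\section{The associated Galois representations}\label{sec:gal}

Write $\Gamma_K$ for the absolute Galois group of a field $K$, and $c\in\Gamma_\Q$ for a complex conjugation. Frobenius elements are geometric. By the \emph{weights} of an $\ell$-adic representation we mean its Hodge--Tate--Sen weights at $\ell$, the cyclotomic character $\epsilon$ having weight $-1$. For each $\lambda$ we fix an isomorphism $\Eb\simeq\C$ that is the identity on $E$. We use it to regard Frobenius eigenvalues as complex numbers, and Dirichlet characters as characters of $\Gamma_\Q$.

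\subsection{The compatible system}

For $p\notin S$, let $Q_p\in E[X]$ be the Hecke polynomial, that is, the monic quartic with roots $p^{w/2}\alpha_i$. Put $\mu=\omega\epsilon^{-w}$. Recall that, for a representation $r$ of $\Gamma_{\Q_\ell}$ over $\Eb$, the $\Eb$-vector space $\Dcris(r)$ carries a linear Frobenius $\varphi$. Its dimension is at most $\dim r$, with equality exactly when $r$ is crystalline.

\begin{theorem}\label{thm:gal}
Each $\rho_\lambda$ is continuous and semisimple, and satisfies the following.
\begin{enumerate}
\item For $p\notin S\cup\{\ell\}$, it is unramified at $p$, and $\rho_\lambda(\Frob_p)$ has characteristic polynomial $Q_p$.
\item We have $\rho_\lambda\simeq\rho_\lambda^\vee\otimes\mu$ and $\mu(c)=-1$.
\item Its weights are $0,\ k_2-2,\ k_1-1,\ w$.
\item If $k_2\ge3$ and $\ell\notin S$, then it is crystalline at $\ell$.
\item If $k_2=2$ and $\ell\notin S$, then $\varphi$ has at least as many distinct eigenvalues on $\Dcris(\rho_\lambda|_{\Gamma_{\Q_\ell}})$ as $Q_\ell$ has distinct roots. In particular, $\rho_\lambda$ is crystalline at $\ell$ if $Q_\ell$ has four distinct roots.
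\end{enumerate}
\end{theorem}

\begin{proof}
For the construction and for parts (i), (iii) and (iv), see \cite{Taylor93,Laumon,Weissauer,Sorensen} when $k_2\ge3$, and \cite{Taylor91,Mok} when $k_2=2$. Part (ii) follows from (i), the form of the Satake parameters and the Chebotarev density theorem, together with the value of $\omega(-1)$.

Part (v) is due to Jorza \cite[Thm.~4.1 and its proof]{Jorza}. As it is often quoted only for four distinct roots, we recall that the proof treats one root $\alpha$ of $Q_\ell$ at a time. The representation $\pi_\ell$ is a full principal series, by Theorem~\ref{thm:aut}(i), so $\alpha$ is the normalised $U_\ell$-eigenvalue of an $\ell$-stabilisation of $\pi$. This stabilisation lies in an $\ell$-adic family with a dense set of crystalline cohomological points, and Kisin's continuation of crystalline periods \cite[\S5]{Kisin} shows that $\alpha$ is an eigenvalue of $\varphi$. Distinctness of the roots is used only to count the resulting periods.
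\end{proof}

\subsection{General facts}

We shall use three classical results on $\ell$-adic representations. In the last two, $r$ is a continuous representation of $\Gamma_\Q$ over $\Eb$, unramified almost everywhere, and $H$ is the Zariski closure of its image.

\begin{theorem}[{see \cite[Ch.~II--III]{SerreAb}}]\label{thm:hecke}
Let $L$ be a number field. An $\ell$-adic character of $\Gamma_L$ whose weights at all places above $\ell$ are integers comes from an algebraic Hecke character of $L$. In particular, a character of $\Gamma_\Q$ of weight $h\in\mathbb Z$ is $\epsilon^{-h}$ times a character of finite order.
\end{theorem}

Conversely, an algebraic Hecke character gives rise to $\ell$-adic characters for every $\ell$, and these are crystalline above $\ell$ when $\ell$ is prime to its conductor.

\begin{theorem}[{\cite[Thm.~11]{Sen}}]\label{thm:sen}
The Lie algebra $\Lie(H)\otimes\C_\ell$ contains an element, the Sen operator, whose eigenvalues are the weights of $r$.
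\end{theorem}

\begin{theorem}[{\cite{SerreCheb}, \cite[Thm.~3]{Rajan}}]\label{thm:cheb}
Let $Z\subset H$ be Zariski closed and stable under conjugation. If $Z$ contains no connected component of $H$, then the primes $p$ with $r(\Frob_p)\in Z$ have density $0$.
\end{theorem}

\section{The shape of a reducible \texorpdfstring{$\rho_\lambda$}{representation}}\label{sec:red}

Throughout this section, $\lambda$ is arbitrary and $\rho=\rho_\lambda$. We prove the following.

\begin{theorem}\label{thm:shape}
If $\rho$ is reducible, then it is a sum of two irreducible two-dimensional representations, each of which is odd and has distinct weights.
\end{theorem}

\subsection{The weights of a summand}

The argument for our first lemma is taken from \cite[\S4]{Weiss}; compare also \cite[Lem.~2.1]{Ram}.

\begin{lemma}\label{lem:weights}
The representation $\rho$ contains no character. If $\tau\subset\rho$ is two-dimensional, then its weights are distinct and $\mu/\det\tau$ has finite order.
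\end{lemma}

\begin{proof}
Let $\tau\subset\rho$ have dimension $m\ge1$, and let $h\in\mathbb Z$ be the sum of its weights. For $p\notin S\cup\{\ell\}$, Theorem~\ref{thm:hecke} gives $|\det\tau(\Frob_p)|=p^h$. This determinant is a product of $m$ roots of $Q_p$, so Theorem~\ref{thm:aut}(i) gives
\[|h-mw/2|<m/2.\]
Each weight of $\rho$ is at distance $w/2$ or $(k_1-k_2+1)/2$ from $w/2$, and both distances are at least $1/2$. Hence $m\ne1$. If $m=2$, then $h=w$, so $\mu/\det\tau$ has finite order. The two weights of $\tau$ have sum $w$ and neither is $w/2$, so they are distinct.
\end{proof}

\subsection{The parity argument}

\begin{proposition}\label{prop:parity}
There is no representation $\tau$ with $\rho\simeq\tau\oplus(\tau^\vee\otimes\mu)$.
\end{proposition}

\begin{proof}
Suppose that there is. The character $\chi=\mu/\det\tau$ has finite order by Lemma~\ref{lem:weights}, and $\tau^\vee\otimes\mu\simeq\tau\otimes\chi$. With $A=\tau\otimes\tau^\vee$, we have
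\begin{align}
\wedge^2\rho\otimes\mu^{-1}&\simeq A\oplus\chi\oplus\chi^{-1},\label{eq:wedge}\\
\rho\otimes\rho^\vee&\simeq A\oplus A\oplus(A\otimes\chi)\oplus(A\otimes\chi^{-1}).\label{eq:rs}
\end{align}
The partial Euler products of all these representations converge in a right half-plane, by Theorem~\ref{thm:aut}(i). For a Dirichlet character $\eta$, \eqref{eq:wedge} gives
\[L^*(A\otimes\eta,s)=\frac{L^*(\Pi,\wedge^2\otimes\omega^{-1}\eta,s)}{L^*(\chi\eta,s)\,L^*(\chi^{-1}\eta,s)}.\]
By Theorem~\ref{thm:aut}(iii), this function is meromorphic. Let $n(\eta)\in\mathbb Z$ be its order at $s=1$.

By Theorem~\ref{thm:aut}(i), complex conjugation and inversion have the same effect on the multiset of eigenvalues of $\Frob_p$ on $\wedge^2\rho\otimes\mu^{-1}$. This representation is self-dual by \eqref{eq:wedge}, so the multiset is stable under complex conjugation. It remains so when the conjugate pair $\chi(p),\chi(p)^{-1}$ is removed. Thus the Euler factors of $A$ have real coefficients, and
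\[L^*(A\otimes\chi^{-1},s)=\overline{L^*(A\otimes\chi,\overline s)}.\]
In particular, $n(\chi^{-1})=n(\chi)$. Now Theorem~\ref{thm:aut}(ii) and \eqref{eq:rs} give
\[-1=\ord_{s=1}L^*(\Pi\times\Pi^\vee,s)=2n(1)+2n(\chi),\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By semisimplicity and Lemma~\ref{lem:weights}, $\rho$ is a sum of two irreducible two-dimensional representations, each with distinct weights. Let $\tau$ be either of them, and put $\chi=\mu/\det\tau$. Then $\tau\otimes\chi\simeq\tau^\vee\otimes\mu$ is a summand of $\rho^\vee\otimes\mu\simeq\rho$. By Proposition~\ref{prop:parity} it is not isomorphic to the other summand, so $\tau\otimes\chi\simeq\tau$.

If $\chi(c)=1$, then $\det\tau(c)=\mu(c)=-1$. If $\chi(c)=-1$, then $\Tr\tau(c)=-\Tr\tau(c)$, so the involution $\tau(c)$ has eigenvalues $1$ and $-1$. Either way, $\tau$ is odd.
\end{proof}

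\section{Crystallinity and repeated Satake parameters}\label{sec:cris}

In this section $k_2=2$, so that the weights of $\rho_\lambda$ are $0,0,w,w$. Our aim is the following result.

\begin{theorem}\label{thm:cris}
For $\ell$ in a set of density $1$, the representation $\rho_\lambda$ is crystalline at $\ell$ for every $\lambda\mid\ell$.
\end{theorem}

\subsection{Degenerate components of the monodromy group}

Let $V$ be the space of $\rho_\lambda$, and let $G_\lambda\subset\GL(V)$ be the Zariski closure of $\Eb^\times\cdot\rho_\lambda(\Gamma_\Q)$. Its identity component $G_\lambda^\circ$ is reductive, because $\rho_\lambda$ is semisimple. Call a connected component of $G_\lambda$ \emph{degenerate} if each of its elements has a repeated eigenvalue.

\begin{proposition}\label{prop:torus}
Suppose that $G_\lambda^\circ$ is not a torus, and that $C$ is a degenerate component of $G_\lambda$. Then there is a decomposition $V=U\otimes M$, with $\dim U=\dim M=2$, such that
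\[C=G_\lambda^\circ=\GL(U)\otimes1.\]
\end{proposition}

\begin{proof}
Let $T$ be a maximal torus of $G_\lambda^\circ$; it contains the scalars. By Theorem~\ref{thm:gal}(ii), $G_\lambda$ preserves a non-degenerate bilinear form up to a character $\nu$. The multiset of characters of $T$ on $V$ is therefore stable under $\xi\mapsto\nu\xi^{-1}$. This involution fixes at most one character, whose multiplicity must then be even. So, in a suitable basis,
\[T\subset T_0=\{\diag(t_1,t_2,t_3,t_4):t_1t_4=t_2t_3\}.\]

We first show that $T\ne T_0$. Suppose otherwise. Since maximal tori are conjugate, $C$ contains an element $g$ that normalises $T$. Any such $g$ permutes the four coordinate lines, and for $t\in T$ the characteristic polynomial of $gt$ is
\[\prod_I\bigl(X^{|I|}-a_It_I\bigr),\qquad t_I=\prod_{i\in I}t_i,\]
where $I$ runs over the cycles of the permutation and the $a_I$ are non-zero constants. Each factor is separable, so, for each $t$, two factors have a common root. As $T$ is irreducible, there are cycles $I\ne J$ such that $(a_It_I)^{|J|}=(a_Jt_J)^{|I|}$ on all of $T$. The character $t_I^{|J|}t_J^{-|I|}$ is then trivial on $T_0$, so it is a power of $t_1t_4/(t_2t_3)$. This forces the permutation to be $(1\,4)(2\,3)$. But $G_\lambda^\circ$ has a non-trivial Weyl group, and multiplying $g$ by a representative of a non-trivial Weyl element changes the permutation without leaving $C$. This is a contradiction.

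Hence $\dim T\le2$. By Theorem~\ref{thm:sen}, $\Lie(T)\otimes\C_\ell$ contains a conjugate of the semisimple part of the Sen operator. This element has eigenvalues $0,0,w,w$ with $w\neq0$, so together with the identity it spans $\Lie(T)\otimes\C_\ell$. Thus $T$ acts on $V$ through exactly two characters. Since $G_\lambda^\circ$ has rank $2$ and is not a torus, it is generated by the scalars and an image of $\SL_2$. The only four-dimensional representation of $\SL_2$ in which just two characters of the diagonal torus occur is the sum of two standard representations. Therefore $V=U\otimes M$ and $G_\lambda^\circ=\GL(U)\otimes1$.

Finally, every automorphism of $\SL(U)$ is inner, so $C$ contains an element that centralises $\SL(U)$, that is, an element $1\otimes m$. A power of it lies in $G_\lambda^\circ$, so a power of $m$ is scalar. Hence $m$ is diagonalisable, with eigenvalues $x,y$, say. The element $\diag(a,b)\otimes m$ of $C$ has eigenvalues $ax,ay,bx,by$, which are distinct for general $a,b$ unless $x=y$. So $m$ is scalar and $C=G_\lambda^\circ$.
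\end{proof}

\subsection{Counting crystalline periods}

\begin{proof}[Proof of Theorem~\ref{thm:cris}]
Suppose first that $G_{\lambda_0}^\circ$ is a torus for some $\lambda_0$. Then there is a number field $L$ such that $\rho_{\lambda_0}|_{\Gamma_L}$ is a sum of four characters. Their weights are integers, so they come from algebraic Hecke characters $\psi_1,\dots,\psi_4$ of $L$, by Theorem~\ref{thm:hecke}. Comparing characteristic polynomials of Frobenius, we see that $\rho_\lambda|_{\Gamma_L}$ is the sum of the $\lambda$-adic characters of the $\psi_i$, for every $\lambda$. Crystallinity can be checked over an unramified extension. Hence $\rho_\lambda$ is crystalline at $\ell$ whenever $\ell$ is unramified in $L$ and prime to the conductors of the $\psi_i$.

We may now assume that no $G_\lambda^\circ$ is a torus. Fix a prime $\lambda_0$ and write $G=G_{\lambda_0}$. Multiplying a component of the Zariski closure of $\rho_{\lambda_0}(\Gamma_\Q)$ by the scalars gives a component of $G$. So Theorem~\ref{thm:cheb} holds with $G$ in place of $H$, provided that $Z$ is stable under scalars.

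If $G$ has no degenerate component, take for $Z$ the set of elements with a repeated eigenvalue. We find that $Q_\ell$ has four distinct roots for $\ell$ in a set of density $1$, and Theorem~\ref{thm:gal}(v) applies.

Otherwise, Proposition~\ref{prop:torus} shows that $G^\circ=\GL(U)\otimes1$ is the only degenerate component. Define a finite Galois extension $L/\Q$ by $\Gamma_L=\rho_{\lambda_0}^{-1}(G^\circ)$. Let $Z$ consist of the elements of $G\setminus G^\circ$ with a repeated eigenvalue and the elements of $G^\circ$ with only one eigenvalue. Then $Z$ contains no component of $G$. So, for $\ell\notin S$ in a set of density $1$, one of the following holds:
\begin{itemize}
\item[(a)] $Q_\ell$ has four distinct roots;
\item[(b)] $\ell$ splits completely in $L$, and $Q_\ell$ has two distinct roots.
\end{itemize}
Case (a) is again covered by Theorem~\ref{thm:gal}(v).

Let $\ell$ be as in (b), and let $\lambda\mid\ell$. For almost all primes $p$ that split completely in $L$, the polynomial $Q_p$ has a repeated root, because $\rho_{\lambda_0}(\Frob_p)\in G^\circ$. By the Chebotarev density theorem, every element of $\rho_\lambda(\Gamma_L)$ has a repeated eigenvalue. The Zariski closure of $\Eb^\times\cdot\rho_\lambda(\Gamma_L)$ has finite index in $G_\lambda$, so it is a union of degenerate components. Proposition~\ref{prop:torus}, applied this time at $\lambda$, gives
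\[\rho_\lambda|_{\Gamma_L}\simeq\sigma\oplus\sigma\]
with $\sigma$ two-dimensional. Since $\ell$ splits completely in $L$, we have $\Gamma_{\Q_\ell}\subset\Gamma_L$, and hence an isomorphism of $\varphi$-modules
\[\Dcris(\rho_\lambda|_{\Gamma_{\Q_\ell}})\simeq\Dcris(\sigma|_{\Gamma_{\Q_\ell}})^{\oplus2}.\]
By Theorem~\ref{thm:gal}(v), $\varphi$ has at least two distinct eigenvalues on the left, and therefore on $\Dcris(\sigma|_{\Gamma_{\Q_\ell}})$. This space is thus two-dimensional. So $\sigma|_{\Gamma_{\Q_\ell}}$ is crystalline, and $\rho_\lambda$ is crystalline at $\ell$.
\end{proof}

\begin{remark}
Both exceptional cases in this proof occur for compatible systems, as is familiar from the Sato--Tate groups of abelian surfaces \cite{FKRS}. The Jacobian of $y^2=x^5+1$ has complex multiplication, and its Frobenius polynomial is $(X^2+p)^2$ for all $p\equiv4\pmod5$. The last case of the proof is illustrated by the tensor product of the representation of a non-CM elliptic curve with a dihedral Artin representation.
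\end{remark}

\begin{remark}
Theorem~\ref{thm:gal}(v) was applied to a polynomial with repeated roots only in case (b), and this case arises only if $\Pi$ has a quadratic self-twist. Indeed, the symplectic form on $U\otimes M$ is the product of the determinant on $U$ and a symmetric form on $M$. The two isotropic lines in $M$ give two complementary Lagrangian planes, which $G$ permutes. By Proposition~\ref{prop:parity} they are not stable, so $\rho_{\lambda_0}$ is induced from a quadratic field.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The remaining ingredient is the regular case of the Fontaine--Mazur conjecture for $\GL_2$, which Pan completed for $\ell\ge5$ after work of Skinner--Wiles, Kisin, Emerton and Hu--Tan.

\begin{theorem}[{\cite[Thm.~1.0.4]{Pan}}]\label{thm:pan}
Let $\ell\ge5$, and let $\tau\colon\Gamma_\Q\to\GL_2(\overline\Q_\ell)$ be continuous, irreducible, odd and unramified almost everywhere. If $\tau$ is de Rham at $\ell$ with distinct weights, then, up to twist, it is the representation attached to a cuspidal eigenform.
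\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (ii) is Theorem~\ref{thm:gal}(iv) if $k_2\ge3$, and Theorem~\ref{thm:cris} if $k_2=2$.

For (i), assume that $\ell\ge5$ and that $\rho_\lambda$ is de Rham at $\ell$ and reducible. By Theorem~\ref{thm:shape}, $\rho_\lambda\simeq\tau_1\oplus\tau_2$, where each $\tau_i$ is irreducible, two-dimensional and odd, with distinct weights. Subrepresentations of de Rham representations are de Rham, so Theorem~\ref{thm:pan} applies to each $\tau_i$. It yields a cuspidal automorphic representation $\pi_i$ of $\GL_2(\AQ)$ whose Satake parameters at almost all $p$ are the eigenvalues of $p^{-w/2}\tau_i(\Frob_p)$. Then $\pi_1\boxplus\pi_2$ and $\Pi$ have the same Satake parameters almost everywhere, contrary to Theorem~\ref{thm:aut}(iv).

The last assertion follows from (i) and (ii), since crystalline representations are de Rham.
\end{proof}

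\begin{remark}
As in \cite{Weiss}, the condition $\ell\ge5$ enters only through Theorem~\ref{thm:pan}. The extensions of that theorem to $\ell=3$ and $\ell=2$ in the preprints \cite{Zhang} and \cite{OpenAI} would therefore remove it. We have not relied on them.
\end{remark}

\begin{thebibliography}{FKRS12}

\bibitem[FKRS12]{FKRS} F.~Fit\'e, K.~S.~Kedlaya, V.~Rotger and A.~V.~Sutherland, \emph{Sato--Tate distributions and Galois endomorphism modules in genus $2$}, Compos. Math. \textbf{148} (2012), 1390--1442.

\bibitem[Hui23]{Hui} C.~Y.~Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. Lond. Math. Soc. (2) \textbf{108} (2023); arXiv:2208.04002.

\bibitem[JS81a]{JS1} H.~Jacquet and J.~A.~Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.

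\bibitem[JS81b]{JS2} H.~Jacquet and J.~A.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem[Jor12]{Jorza} A.~Jorza, \emph{$p$-adic families and Galois representations for $\GSp(4)$ and $\GL(2)$}, Math. Res. Lett. \textbf{19} (2012), 987--996.

\bibitem[Kim03]{Kim} H.~H.~Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[Kis03]{Kisin} M.~Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. \textbf{153} (2003), 373--454.

\bibitem[LP92]{LP} M.~Larsen and R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. \textbf{107} (1992), 603--636.

\bibitem[Lau05]{Laumon} G.~Laumon, \emph{Fonctions z\^etas des vari\'et\'es de Siegel de dimension trois}, Ast\'erisque \textbf{302} (2005), 1--66.

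\bibitem[Mok14]{Mok} C.~P.~Mok, \emph{Galois representations attached to automorphic forms on $\GL_2$ over CM fields}, Compos. Math. \textbf{150} (2014), 523--567.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{Fontaine--Mazur modularity at the prime $2$}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Pan22]{Pan} L.~Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. \textbf{35} (2022), 1031--1169.

\bibitem[Raj98]{Rajan} C.~S.~Rajan, \emph{On strong multiplicity one for $\ell$-adic representations}, Internat. Math. Res. Notices (1998), no.~3, 161--172.

\bibitem[Ram13]{Ram} D.~Ramakrishnan, \emph{Decomposition and parity of Galois representations attached to $\GL(4)$}, in Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013; arXiv:1301.1668.

\bibitem[Sen80]{Sen} S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980), 89--116.

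\bibitem[Ser68]{SerreAb} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, W.~A.~Benjamin, 1968.

\bibitem[Ser81]{SerreCheb} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem[Sha26]{Shavali} A.~Shavali, \emph{Irreducibility and monodromy of automorphic Galois representations of $\GL(4)$}, preprint (2026), arXiv:2603.19768.

\bibitem[Sor10]{Sorensen} C.~M.~Sorensen, \emph{Galois representations attached to Hilbert--Siegel modular forms}, Doc. Math. \textbf{15} (2010), 623--670.

\bibitem[Tay91]{Taylor91} R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. \textbf{63} (1991), 281--332.

\bibitem[Tay93]{Taylor93} R.~Taylor, \emph{On the $\ell$-adic cohomology of Siegel threefolds}, Invent. Math. \textbf{114} (1993), 289--310.

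\bibitem[Wei22]{Weiss} A.~Weiss, \emph{On the images of Galois representations attached to low weight Siegel modular forms}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 358--387.

\bibitem[Wsr05]{Weissauer} R.~Weissauer, \emph{Four dimensional Galois representations}, Ast\'erisque \textbf{302} (2005), 67--150.

\bibitem[Zha24]{Zhang} X.~Zhang, \emph{On the Fontaine--Mazur conjecture for $p=3$}, preprint (2024).

\end{thebibliography}

\end{document}
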